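\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\Sl}{\mathrm{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\MD}{M_{\Dol}}
\newcommand{\MB}{M_{\B}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tMD}{\widetilde{M}_{\Dol}}
\newcommand{\tMB}{\widetilde{M}_{\B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
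\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the P=W conjectures\\ for character varieties with symplectic resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Felisetti and Mauri proved the P=W conjecture, the PI=WI conjecture and the P=W conjecture for the symplectic resolution for the $\Gl_n$ and $\Sl_n$ character varieties in genus 1, and in genus 2 and rank 2. We give a short proof of their theorem. In genus 2 we show that both filtrations are determined by the kernel of the restriction to the singular locus. The argument needs no tautological class, no auxiliary moduli space and no endoscopy. It applies to every homeomorphism between the Dolbeault and Betti moduli spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

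Fix a smooth complex projective curve $X$ of genus $g$, and let $G$ be $\Gl_n$ or $\Sl_n$. Two varieties are attached to these data. The \textbf{Betti} moduli space is the character variety
\[
\MB=\operatorname{Hom}(\pi_1(X),G)/\!\!/G .
\]
The \textbf{Dolbeault} moduli space $\MD$ classifies semistable Higgs bundles $(E,\phi)$ of rank $n$ and degree $0$, with $\det E\simeq\mathcal{O}_X$ and $\operatorname{tr}\phi=0$ if $G=\Sl_n$. The \textbf{non-abelian Hodge correspondence} is a homeomorphism $\Psi\colon\MD\to\MB$; see \cite{Sim94}. The characteristic polynomial of $\phi$ defines the \textbf{Hitchin fibration}
\[
\chi\colon\MD\to\Aff^{\dim\MD/2},
\]
which is projective and surjective. It gives a perverse filtration $P$ on the Dolbeault side, while mixed Hodge theory gives a weight filtration $W$ on the Betti side.

For the smooth moduli spaces of degree coprime to $n$, de Cataldo, Hausel and Migliorini conjectured that $P_k=W_{2k}$ and proved it in rank 2 \cite{dCHM12}. The conjecture for $\Gl_n$ is now a theorem \cite{MS24,HMMS}. In degree $0$ the moduli spaces are singular, and there are three versions of the conjecture. The second is due to de Cataldo and Maulik \cite[Question 4.1.7]{dCMa20}, and the other two to Felisetti and Mauri \cite{FM}.

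The third version concerns symplectic resolutions $f_{\Dol}\colon\tMD\to\MD$ and $f_{\B}\colon\tMB\to\MB$. For $g\geq1$ and $n\geq2$ these exist exactly when $g=1$ or $(g,n)=(2,2)$; see \cite{BS}. We say that $\widetilde\psi\colon\tMD\to\tMB$ \textbf{covers} $\psi\colon\MD\to\MB$ if $f_{\B}\circ\widetilde\psi=\psi\circ f_{\Dol}$. A \textbf{lift} of $\Psi$ is a diffeomorphism $\widetilde\Psi$ which covers a homeomorphism isotopic to $\Psi$. The diffeomorphism constructed in \cite[\S3]{FM} is a lift in this sense.

\begin{conj}\label{conj}
For every $k$ the following identities hold.
\begin{enumerate}
\item \emph{(P=W)} \ $P_kH^*(\MD)=\Psi^*W_{2k}H^*(\MB)$.
\item \emph{(PI=WI)} \ $P_kIH^*(\MD)=\Psi^*W_{2k}IH^*(\MB)$.
\item \emph{(P=W for the symplectic resolution)} \ $P_kH^*(\tMD)=\widetilde\Psi^*W_{2k}H^*(\tMB)$.
\end{enumerate}
\end{conj}

The main theorem of \cite{FM} establishes all three for $g=1$ and for $(g,n)=(2,2)$. We give a short proof, which yields a slightly stronger statement.

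\begin{mainthm}
Let $G$ be $\Gl_n$ or $\Sl_n$, with $g=1$ and $n$ arbitrary, or with $g=n=2$. For every homeomorphism $\psi\colon\MD\to\MB$ and every $k$ we have
\begin{enumerate}
\item[(1)] $P_kH^*(\MD)=\psi^*W_{2k}H^*(\MB)$;
\item[(2)] $P_kIH^*(\MD)=\psi^*W_{2k}IH^*(\MB)$;
\item[(3)] $P_kH^*(\tMD)=\widetilde\psi^*W_{2k}H^*(\tMB)$ for every homeomorphism $\widetilde\psi$ which covers $\psi$.
\end{enumerate}
In particular, Conjecture \ref{conj} holds in these cases.
\end{mainthm}

\begin{proof}[Proof of the Main theorem]
Statements (1) and (2) are Theorem \ref{thm:genus1} in genus 1 and Corollary \ref{cor:genus2} in genus 2. By Theorem \ref{thm:res}, (2) implies (3).
\end{proof}

\noindent\textbf{Restriction to the singular locus.}
The essential case is $G=\Sl_2$ in genus 2. Let $\alpha$ be an ample class on $\MD$. The group $IH^4$ has dimension 17, and the whole problem is to compare its subspaces $P_2$ and $W_4$. We identify both with the kernel $K$ of the restriction to the smooth part of the singular locus $\Sigma$.

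On the Betti side $\Sigma$ is a finite quotient of $(\CC^*)^4$. Its fourth cohomology has weight 8, so $W_4\subseteq K$. On the Dolbeault side $\Sigma$ lies over a surface in $\Aff^3$, and its fourth cohomology is detected by a general fibre, which is a Jacobian. A general line meets this surface, so $P_2\subseteq K$. Since $\alpha^2\notin K$, the space $K$ has dimension 16, and a dimension count turns both inclusions into equalities. Table \ref{table} shows the outcome.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc|cc}
 & $\QQ$ & $\QQ\alpha$ & $\QQ\alpha^2$ & $\QQ\alpha^3$ & $K$ & $\alpha K$\\ \hline
degree & 0 & 2 & 4 & 6 & 4 & 6\\
dimension & 1 & 1 & 1 & 1 & 16 & 16\\
perversity & 0 & 2 & 4 & 6 & 2 & 4\\
weight & 0 & 4 & 8 & 12 & 4 & 8
\end{tabular}
\caption{The summands of the intersection cohomology for $\Sl_2$ in genus 2.}\label{table}
\end{table}

\noindent\textbf{Comparison with the original proof.}
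In \cite[\S\S6, 8]{FM} this 16-dimensional space is reached in two pieces. The 2-torsion of the Jacobian acts non-trivially on 15 dimensions, and these are controlled through the endoscopic locus. The remaining line is spanned by a Chern class of a universal bundle on the smooth locus of a quasi-\'etale double cover. One has to construct the cover and the bundle. One then uses parabolic non-abelian Hodge theory for the weight of the class, spectral curves for its perversity, and the nilpotent cone to see that it is non-zero. Lemma \ref{lem:jac} replaces all of this. We also do without the fixed loci of the torus action on the resolution and the equivariant Poincar\'e and E-polynomials.

Several ideas are taken from \cite{FM}, and all of them are proved again below:
\begin{itemize}
\item the reduction of (3) to (2) by the decomposition theorem, and the passage from $\Sl_2$ to $\Gl_2$;
\item the stratification which computes the ordinary Betti numbers in genus 2;
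\item the vanishing of the intersection form for weight reasons, modelled on \cite[Corollary 4.5.1]{HRV}, and its use together with relative hard Lefschetz.
\end{itemize}
Like \cite{FM}, we quote the description of the singularities and the E-polynomial computed in \cite{LMN}.

\medskip
\noindent\textbf{Other related work.}
In genus 1, statement (3) goes back to \cite{dCHM13}, which builds on \cite{GS}. The finite-cover argument of Lemma \ref{lem:abelian} is close to the treatment of $\Sigma$ in \cite[\S7]{FM}, and to that of varieties with nilpotent fundamental group in \cite{BFG}. In genus 2, the Betti numbers in \S\ref{sec:betti} are known from \cite{DWW,Fel}, and the formula for the intersection E-polynomial in Lemma \ref{lem:P3} is a case of \cite[Theorem 1.3]{Mau}.

Su \cite{Su} has recently obtained P=W for punctured curves with generic local monodromy, a setting without strictly semistable points. According to \cite[\S1]{HS}, Fu has announced the PI=WI conjecture for all connected reductive groups. We have not seen that manuscript and make no use of it. The only earlier proof of all three statements that we know is \cite{FM}.

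\subsection{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} states the general results that we quote.
\item Section \ref{sec:genus1} settles genus 1 and reduces (3) to (2).
\item Section \ref{sec:genus2} deduces the conjectures in genus 2 from a topological description of the two filtrations. This description is proved for $\Sl_2$ in Section \ref{sec:SL}, and for $\Gl_2$ in Section \ref{sec:GL}.
\item Appendix \ref{app} constructs a lift of $\Psi$. The proof of the Main theorem does not use it. We include it so that the formulation of the third conjecture does not depend on \cite{FM} either.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Cohomology has rational coefficients, and moduli spaces carry their reduced structure. We drop the subscripts $\Dol$ and $\B$ in statements which hold on both sides.

\subsection{Intersection cohomology}

For an irreducible variety $Z$ put $\cI_Z=IC_Z[-\dim Z]$, so that $IH^d(Z)=H^d(Z,\cI_Z)$. We use the following standard facts \cite{BBD,GM,Sai}.
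\begin{itemize}
\item There is a natural map $\QQ_Z\to\cI_Z$. It is an isomorphism wherever $Z$ has at worst quotient singularities.
\item The complex $\cI_Z$ and this map are invariant under homeomorphisms. Hence so are the $H^*(Z)$-module $IH^*(Z)$ and the map $IH_c^*(Z)\to IH^*(Z)$.
\item These objects lift to mixed Hodge modules, so restrictions and cup products are morphisms of mixed Hodge structures. The weights of $IH^d(Z)$ are at least $d$. Those of $IH^d_c(Z)$, which is dual to $IH^{2\dim Z-d}(Z)$, are at most $d$.
\item (\textbf{Decomposition theorem}.) The direct image of $\cI_Z$ under a proper map is a direct sum of shifted simple perverse sheaves, and the analogous statement holds for Hodge modules. In particular, if $\pi\colon T\to Z$ is finite and surjective and $T$ is smooth and connected, then $\cI_Z$ is a direct summand of $\pi_*\QQ_T$.
\end{itemize}

\subsection{Perverse Leray filtration}

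Let $Z$ have dimension $2r$, and let $\chi$ be a projective morphism from $Z$ to an affine space, with image of dimension $r$. For $\cF=\QQ_Z$ or $\cI_Z$, the \textbf{perverse filtration} is
\[
P_kH^d(Z,\cF)=\operatorname{Im}\big\{H^d({}^{\mathfrak p}\tau_{\leq k+r}R\chi_*\cF)\to H^d(Z,\cF)\big\}.
\]
A subspace $V$ \textbf{has perversity} $k$ if $V\subseteq P_k$ and $V\cap P_{k-1}=0$. It \textbf{has weight} $w$ if $V\subseteq W_w$ and $V\cap W_{w-1}=0$. A decomposition into subspaces of distinct perversities determines $P$, and likewise for $W$.

\begin{thm}[Flag filtration, {\cite[Theorem 4.1.1]{dCM10}}]\label{thm:flag}
Suppose that the target of $\chi$ is $\Aff^r$. Let $\Lambda^j$ be a general affine subspace of dimension $j$, with $\Lambda^j=\emptyset$ for $j<0$ and $\Lambda^j=\Aff^r$ for $j\geq r$. Then
\[
P_kH^d(Z,\cF)=\ker\big\{H^d(Z,\cF)\to H^d(\chi^{-1}(\Lambda^{d-k-1}),\cF)\big\}.
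\]
\end{thm}

\begin{thm}[Relative hard Lefschetz, \cite{BBD}]\label{thm:rhl}
The cup product with an ample class $\alpha$ maps $P_kIH^d(Z)$ to $P_{k+2}IH^{d+2}(Z)$. For $i\geq0$ it induces isomorphisms
\[
\alpha^i\colon\Gr^P_{r-i}IH^d(Z)\xrightarrow{\ \sim\ }\Gr^P_{r+i}IH^{d+2i}(Z).
\]
\end{thm}

\subsection{Symplectic resolutions}

Let $J$ be the Jacobian of $X$, and let $S$ be the moduli space in rank one:
\[
S_{\Dol}=J\times H^0(X,\omega_X),\qquad S_{\B}=(\CC^*)^{2g}.
\]
It is a group under tensor product. Let $\nu=(\nu_1,\dots,\nu_\ell)$ be a partition of $n$. Put $T_\nu=S^\ell$ if $G=\Gl_n$, and $T_\nu=\{x\in S^\ell\mid\prod x_i^{\nu_i}=1\}$ if $G=\Sl_n$. Direct sum defines a finite morphism
\[
\pi_\nu\colon T_\nu\to M,\qquad x\mapsto\textstyle\bigoplus_i x_i^{\oplus\nu_i}.
\]
The variety $M$ is normal and irreducible, and its symplectic resolution $f\colon\tM\to M$ has the following description.
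\begin{itemize}
\item \textbf{Genus 1} \cite{BS,FGPN,Gro}. We have $M=T_{(1,\dots,1)}/\mathfrak{S}_n\subseteq\operatorname{Sym}^nS$, and $f$ is the restriction of the Hilbert--Chow morphism. If the $x_i$ are distinct, the fibre over $\pi_\nu(x)$ is irreducible of dimension $n-\ell$ \cite{Bri}.
\item \textbf{Genus 2, rank 2} \cite{LS,BS,Fel}. The dimension of $M$ is 6 for $\Sl_2$ and 10 for $\Gl_2$. The singular locus is $\Sigma=\operatorname{Im}\pi_{(1,1)}\simeq T_{(1,1)}/\mathfrak{S}_2$. It contains $\Omega=\operatorname{Im}\pi_{(2)}\simeq T_{(2)}$. Along $\Sigma^\circ=\Sigma\setminus\Omega$, the space $M$ is locally the product of $\CC^2/{\pm1}$ with a manifold. The map $f$ is the blow-up of $\Sigma$. Its fibres are $\PP^1$ over $\Sigma^\circ$, and smooth quadric threefolds over $\Omega$.
\end{itemize}

In every case the fibres of $f$ are irreducible, and the locus where they have dimension $c$ is smooth of pure codimension $2c$, or empty. We call the connected components of these loci \textbf{strata}. The decomposition theorem for semismall maps \cite{dCM02,Sai} then reads
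\begin{equation}\label{eq:dec}
Rf_*\QQ_{\tM}\simeq\bigoplus_Z\cI_Z[-2c_Z](-c_Z),
\end{equation}
where $Z$ runs over the closures of the strata and $2c_Z=\operatorname{codim}Z$. The local systems are trivial of rank one because the fibres are irreducible.

\section{P=W conjectures for genus 1 and for resolutions}\label{sec:genus1}

Call a subvariety of $M$ \textbf{split} if it is the image under $\pi_\nu$ of a connected component of some $T_\nu$. Every $Z$ in \eqref{eq:dec} is split, except for $Z=M$ in genus 2.

\begin{lem}\label{lem:abelian}
If $Z$ is split, then $IH^d(Z)$ has perversity $d$ on the Dolbeault side, and weight $2d$ on the Betti side.
\end{lem}

\begin{proof}
Write $Z=\pi_\nu(T)$, with $T$ a component of dimension $2r$. Since $\cI_Z$ is a summand of $\pi_{\nu*}\QQ_T$, it suffices to prove the same statement for $H^d(T)$. On the Betti side $T\simeq(\CC^*)^{2r}$, so $H^d(T)$ has weight $2d$.

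On the Dolbeault side $T\simeq A\times V$, where $A$ is an abelian variety and $V\subseteq H^0(\omega_X)^\ell$ is a linear subspace, both of dimension $r$. The map $\chi\circ\pi_\nu$ is the projection to $V$ followed by $u\colon(s_i)\mapsto\prod(t-s_i)^{\nu_i}$. The map $u$ is finite, because it is weighted homogeneous and only the origin maps to $t^n$. We have
\[
R(\chi\circ\pi_\nu)_*\QQ_T=\textstyle\bigoplus_dH^d(A)\otimes u_*\QQ_V[-d].
\]
The $d$-th summand lies in perverse degree $d+r$, and its cohomology is $H^d(T)$.
\end{proof}

\begin{thm}\label{thm:genus1}
Statements (1) and (2) of the Main theorem hold in genus 1.
\end{thm}

\begin{proof}
Here $M$ is split and $\cI_M=\QQ_M$. By Lemma \ref{lem:abelian}, both $P_k$ and $W_{2k}$ consist of the cohomology in degrees at most $k$.
\end{proof}

\begin{thm}\label{thm:res}
In both genera, statement (2) of the Main theorem implies statement (3).
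\end{thm}

\begin{proof}
Since $\frac12\dim Z=\frac12\dim M-c_Z$, the decomposition \eqref{eq:dec} gives
\[
P_kH^d(\tMD)=\bigoplus_{Z\subseteq\MD}P_{k-c_Z}IH^{d-2c_Z}(Z),\qquad
W_{2k}H^d(\tMB)=\bigoplus_{Z\subseteq\MB}W_{2k-2c_Z}IH^{d-2c_Z}(Z).
\]
The map $\widetilde\psi$ sends the fibres of $f_{\Dol}$ homeomorphically to those of $f_{\B}$. Hence $\psi$ sends strata to strata, and $\psi^*\cI_{\psi(Z)}\simeq\cI_Z$. Moreover, $\widetilde\psi^*$ is induced by an isomorphism $\psi^*Rf_{\B*}\QQ\simeq Rf_{\Dol*}\QQ$.

After a shift by $\dim M$, the summands of \eqref{eq:dec} are pairwise non-isomorphic simple perverse sheaves with endomorphism ring $\QQ$. So $\widetilde\psi^*$ is the direct sum of non-zero multiples of the maps $\psi^*\colon IH^*(\psi(Z))\to IH^*(Z)$. Each of these takes $W_{2j}$ onto $P_j$ for all $j$. For $Z=\MD$ this is (2), and for the other $Z$ it follows from Lemma \ref{lem:abelian}.
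\end{proof}

\section{P=W conjectures for genus 2}\label{sec:genus2}

From now on $g=n=2$. In this section $G$ is either $\Sl_2$ or $\Gl_2$.

\begin{lem}\label{lem:stalk}
The map $\QQ_M\to\cI_M$ is an isomorphism on $M\setminus\Omega$. At a point of $\Omega$, the stalk of $\cI_M$ is $\QQ\oplus\QQ(-2)[-4]$.
\end{lem}

\begin{proof}
The open set $M\setminus\Omega$ has quotient singularities. At a point of $\Omega$, the stalk of $Rf_*\QQ$ is the cohomology of a quadric threefold, namely $\bigoplus_{j=0}^3\QQ(-j)[-2j]$. Since $\Sigma$ has quotient singularities and $\Omega$ is smooth, their summands in \eqref{eq:dec} account exactly for $j=1$ and $j=3$.
\end{proof}

\begin{defn}
The \textbf{restriction to the singular locus} is the composition
\[
\rho\colon IH^*(M)\to IH^*(M\setminus\Omega)=H^*(M\setminus\Omega)\to H^*(\Sigma^\circ).
\]
Let $K\subseteq IH^4(M)$ be its kernel in degree 4. Let $R^*\subseteq H^*(M)$ be the subalgebra generated by the classes of degree at most 2.
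\end{defn}

\begin{lem}\label{lem:top}
For every homeomorphism $\psi\colon\MD\to\MB$, the map $\psi^*$ commutes with $\rho$ and preserves $K$ and $R^*$.
\end{lem}

\begin{proof}
It is enough to characterise $\Omega$ and $\Sigma^\circ$ topologically. By Lemma \ref{lem:stalk}, $\Omega$ is the locus where $\QQ_M\to\cI_M$ is not an isomorphism. In its complement, $\Sigma^\circ$ is the locus where the local integral homology has torsion, because the link of $\CC^2/{\pm1}$ is $\RR\PP^3$.
\end{proof}

The next statement is proved in Sections \ref{sec:SL} and \ref{sec:GL}.

\begin{thm}[Topological description of the filtrations]\label{thm:structure}\leavevmode
\begin{enumerate}
\item[(a)] The map $H^*(M)\to IH^*(M)$ is injective. The filtrations $P$ on $H^*(\MD)$ and $W$ on $H^*(\MB)$ are induced by those on intersection cohomology.
\item[(b)] We have $IH^d(M)=R^d\oplus R^{d-4}K$. On the Dolbeault side the two summands have perversities $d$ and $d-2$. On the Betti side they have weights $2d$ and $2d-4$.
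\end{enumerate}
\end{thm}

\begin{cor}\label{cor:genus2}
Statements (1) and (2) of the Main theorem hold in genus 2.
\end{cor}

\begin{proof}
By Lemma \ref{lem:top}, $\psi^*$ preserves the decomposition in (b). This gives (2), and then (1) follows from (a).
\end{proof}

\section{The moduli spaces for $\Sl_2$}\label{sec:SL}

Let $G=\Sl_2$. Then $\Sigma=S/{\pm1}$, the set $\Omega$ consists of 16 points, and $\chi=\det$ takes values in $H^0(\omega_X^2)\simeq\Aff^3$. We use $\Psi$ to identify the (intersection) cohomology of $\MD$ and $\MB$. By Lemma \ref{lem:top}, this identifies $\rho$, $K$ and $R^*$. Let $\alpha\in H^2(M)$ be an ample class on $\MD$. The general fibre of $\chi$ is a projective threefold, so $\alpha^3$ is non-zero on it.

\subsection{Poincar\'e polynomials}\label{sec:betti}

\begin{prop}\label{prop:H}
The Poincar\'e polynomial of $M$ is $1+t^2+t^4+17t^6$. In particular, $R^*$ has basis $1,\alpha,\alpha^2,\alpha^3$.
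\end{prop}

\begin{proof}
Let $(E,\phi)\in\MD$, and suppose that $E$ has a line subbundle $L$ of positive degree. Then $L$ is not $\phi$-invariant, so $\phi$ induces a non-zero map $L\to L^{-1}\otimes\omega_X$. As $\deg\omega_X=2$, this map is an isomorphism. Thus $L$ is one of the 16 theta characteristics, $E=L\oplus\phi(L\otimes\omega_X^{-1})$, and $\phi$ is a companion matrix in this splitting. In other words, the locus where $E$ is unstable is the disjoint union of the 16 Hitchin sections of $\chi$; compare \cite[\S\S3, 11]{Hit}. Each of them is a closed copy of $\Aff^3$ in the smooth locus of $\MD$.

On the open complement $U$ the bundle $E$ is semistable. So $(E,t\phi)$, for $t\in[0,1]$, is a deformation retraction of $U$ onto the moduli space of semistable rank 2 bundles with trivial determinant. The latter is $\PP^3$ by \cite{NR}. By the Thom isomorphism, $H^*(\MD,U)$ is $\QQ^{16}$ placed in degree 6. All these groups lie in even degree, so the long exact sequence of the pair gives the result.
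\end{proof}

By Lemma \ref{lem:stalk} there is a distinguished triangle
\begin{equation}\label{eq:triangle}
\QQ_M\to\cI_M\to\QQ_\Omega(-2)[-4]\xrightarrow{+1}.
\end{equation}
Since $H^5(M)=0$, its long exact sequence gives the following.

\begin{cor}\label{cor:IH}
We have $IH^d(M)=H^d(M)$ for $d\neq4$, and there is an exact sequence of mixed Hodge structures
\[
0\to\QQ\alpha^2\to IH^4(M)\to\QQ(-2)^{16}\to0 .
\]
\end{cor}

\subsection{Jacobians in the singular locus}

We have $\Sigma^\circ=(S\setminus S[2])/{\pm1}$. Removing finitely many points from the real 8-manifold $S$ does not change its cohomology in degree at most 6, and $-1$ acts on $H^d(S)$ by $(-1)^d$. Hence
\begin{equation}\label{eq:Sigma}
H^d(\Sigma^\circ)=H^d(S)\qquad\text{for }d=0,2,4.
\end{equation}
In particular, $H^4(\Sigma^\circ)$ is one-dimensional.

\begin{lem}\label{lem:jac}\leavevmode
\begin{enumerate}
\item[(i)] The map $\rho$ is injective in degree less than 4, and $IH^4(M)=\QQ\alpha^2\oplus K$.
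\item[(ii)] $P_2IH^4(\MD)\subseteq K$.
\end{enumerate}
\end{lem}

\begin{proof}
For a non-zero $s\in H^0(\omega_X)$ consider the injective morphism
\[
j_s\colon J\to\Sigma^\circ_{\Dol},\qquad L\mapsto(L,s)\oplus(L^{-1},-s).
\]
Its image lies in the fibre $\chi^{-1}(-s^2)$, and $j_s^*$ is an isomorphism on $H^4$ by \eqref{eq:Sigma}.

The pullback of $\alpha$ to the surface $J$ is ample. Hence $\rho(\alpha^2)\neq0$, and so $\rho(\alpha)\neq0$ too. Together with Proposition \ref{prop:H} and Corollary \ref{cor:IH}, this proves (i).

The points $-s^2$ sweep out a quadric cone in $\Aff^3$, and a general affine line $\Lambda^1$ meets it away from the origin. So $\chi^{-1}(\Lambda^1)$ contains $j_s(J)$ for some $s\neq0$. If $x\in P_2IH^4(\MD)$, then $x$ vanishes on $\chi^{-1}(\Lambda^1)$ by Theorem \ref{thm:flag}. Thus $j_s^*\rho(x)=0$, and so $\rho(x)=0$.
\end{proof}

\subsection{The middle degree}

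The dimension count needs one numerical input. Logares, Mu\~noz and Newstead computed the \textbf{E-polynomial} of $\MB$ in \cite[Theorem 1.2]{LMN}:
\begin{equation}\label{eq:E}
\sum_{d,w}(-1)^d\dim\Gr^W_wH^d_c(\MB)\,q^{w/2}=1+q^2+17q^4+q^6 .
\end{equation}
We only use that the coefficient of $q^3$ is zero.

\begin{lem}\label{lem:P3}
$P_3IH^6(\MD)=0$.
\end{lem}

\begin{proof}
We show that the map $\iota\colon IH^6_c(M)\to IH^6(M)$ is zero, and that its image contains $P_3IH^6(\MD)$.

By \eqref{eq:triangle}, replacing $H^d_c$ by $IH^d_c$ in \eqref{eq:E} adds $16q^2$, so the coefficient of $q^3$ remains zero. By Corollary \ref{cor:IH} and duality, $IH^d_c(M)=0$ for odd $d$, so there is no cancellation. Hence $\Gr^W_6IH^6_c(\MB)=0$. On the Betti side, the source of $\iota$ therefore has weights less than 6, while its target has weights at least 6. So $\iota=0$.

Now write $R\chi_*\cI_{\MD}$ as a sum of complexes $\cP[-k-3]$, with $\cP$ simple perverse. Then $P_3IH^6(\MD)$ is the sum of the groups $H^{3-k}(\Aff^3,\cP)$ over the summands with $k\leq3$. Since $\chi(E,t\phi)=t^2\chi(E,\phi)$, the cohomology sheaves of each $\cP$ are constant along open rays from the origin. Hence $H^i(\Aff^3,\cP)$ equals the stalk $\mathcal{H}^i(\cP)_0$; see \cite[Proposition 3.7.5]{KS}. For $i\geq0$ this stalk vanishes unless the simple perverse sheaf $\cP$ is the skyscraper at the origin. The cohomology of a skyscraper is compactly supported and $\chi$ is proper, so $P_3IH^6(\MD)\subseteq\operatorname{Im}\iota$.
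\end{proof}

\subsection{The proof of Theorem \ref{thm:structure} for $\Sl_2$}

\begin{proof}
\emph{Weights.} By Lemma \ref{lem:jac}(i) and \eqref{eq:Sigma}, the line $H^2(\MB)=\QQ\alpha$ embeds in $H^2((\CC^*)^4)$, so it is isomorphic to $\QQ(-2)$. The kernel $K$ is a mixed Hodge substructure of $IH^4(\MB)$ complementary to $\QQ\alpha^2$. So $K\simeq\QQ(-2)^{16}$ by Corollary \ref{cor:IH}. Taking cup products, we see that $\QQ\alpha^j$, $K$ and $\alpha K$ have weights $4j$, $4$ and $8$.

\emph{Perversities.} By Theorem \ref{thm:flag}, $P_dIH^d=IH^d$, and $P_{d-1}IH^d$ is the kernel of the restriction to a general fibre. So $\QQ\alpha^j$ has perversity $2j$ for $0\leq j\leq3$. Relative hard Lefschetz gives
\[
\Gr^P_6IH^6\simeq\Gr^P_0IH^0=\QQ,\qquad
\Gr^P_5IH^6\simeq\Gr^P_1IH^2=0,\qquad
\alpha\colon\Gr^P_2IH^4\xrightarrow{\ \sim\ }\Gr^P_4IH^6 .
\]
Since $\dim IH^6=17$ and $P_3IH^6=0$, the last two spaces have dimension 16. But $P_2IH^4\subseteq K$ by Lemma \ref{lem:jac}(ii), and $\dim K=16$. Therefore
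\[
P_1IH^4=0,\qquad P_2IH^4=K,\qquad P_4IH^6=P_5IH^6=\alpha K .
\]
So $K$ and $\alpha K$ have perversities 2 and 4, and $IH^6=\QQ\alpha^3\oplus\alpha K$. This proves (b).

\emph{Ordinary cohomology.} The map $H^*(M)\to IH^*(M)$ is injective by Corollary \ref{cor:IH}. It is strict for $W$, like any morphism of mixed Hodge structures. For $P$ we apply Theorem \ref{thm:flag} to both $\QQ$ and $\cI$. If $j\leq2$, then $\Lambda^j$ misses $\chi(\Omega)=\{0\}$, so the two complexes agree on $\chi^{-1}(\Lambda^j)$. If $j\geq3$, then both kernels are zero. Hence $P_kH^d=H^d\cap P_kIH^d$, which proves (a).
\end{proof}

\section{From $\Sl_2$ to $\Gl_2$}\label{sec:GL}

We keep the notation of Section \ref{sec:SL}, and mark the objects for $\Gl_2$ with a prime.

\begin{proof}[Proof of Theorem \ref{thm:structure} for $\Gl_2$]
Tensor product defines an \'etale Galois cover $p\colon M\times S\to M'$ with group $\Gamma=S[2]$. It is the pullback of the squaring map of $S$ along the determinant. Translations act trivially on $H^*(S)$, so $p^*$ gives
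\[
H^*(M')=H^*(M)^\Gamma\otimes H^*(S),\qquad IH^*(M')=IH^*(M)^\Gamma\otimes H^*(S).
\]
The complexes $\QQ_{M'}$ and $\cI_{M'}$ are direct summands of $p_*\QQ_{M\times S}$ and $p_*\cI_{M\times S}$, so $p^*$ is strict for $P$ and for $W$. On the Dolbeault side, $\chi'\circ p$ is the product of $\chi$ and the projection $S\to H^0(\omega_X)$, followed by the automorphism $(a,s)\mapsto(a+s^2,2s)$ of the base. By the K\"unneth formula, both filtrations are therefore the tensor product filtrations in which $H^j(S)$ has perversity $j$ and weight $2j$. Hence (a) for $M$ implies (a) for $M'$.

The equivariant embedding $\rho\colon\QQ\alpha\to H^2(S)$ shows that $\Gamma$ fixes $\alpha$. So $R'=R\otimes H^*(S)$. The preimage of $\Sigma'^\circ$ is $\Sigma^\circ\times S$, so $\rho'$ is the restriction of $\rho\otimes\mathrm{id}$. As $\rho$ is injective in degree less than 4, we get $K'=K^\Gamma\otimes1$, and so $R'K'=(RK)^\Gamma\otimes H^*(S)$. Now (b) for $M'$ follows from (b) for $M$, by taking invariants and tensoring with $H^*(S)$.
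\end{proof}

\appendix
\section{A lift of the non-abelian Hodge correspondence}\label{app}

As in \cite[\S3]{FM}, we integrate a vector field on a resolution of the \textbf{Hodge moduli space} $\lambda\colon\cM\to\CC$. We control the flow at infinity by a scaling argument, instead of constructing a relative compactification. The following facts are due to Simpson \cite[\S4, Theorem 9.1, \S\S10--11]{Sim97}.
\begin{itemize}
\item The fibre $\cM_0$ is $\MD$, and $\cM_1$ is biholomorphic to $\MB$. There is a topological trivialisation $\tau_t\colon\cM_0\to\cM_t$ with $\tau_0=\mathrm{id}$ and $\tau_1=\Psi$.
\item Locally on $\cM$ in the analytic topology, $\lambda$ is the projection of a product.
\item The group $\CC^*$ acts on $\cM$ by maps $m_t$ with $\lambda\circ m_t=t\lambda$. For every $x$, the limit $\lim_{t\to0}m_t(x)$ exists and lies in the compact set $N=\chi^{-1}(0)\subseteq\cM_0$. The action on $\cM\setminus N$ is proper, with compact quotient.
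\end{itemize}

\begin{prop}
In the cases of the Main theorem, $\Psi$ has a lift.
\end{prop}

\begin{proof}
The reduced exceptional divisor $D$ of $f$ is relatively anti-ample, and each of its components is generically the exceptional divisor of a transversal $A_1$ singularity. So for $k\gg0$ the map $f$ is the blow-up of $f_*\mathcal{O}(-kD)$, which is the $k$-th symbolic power of the ideal of the singular locus. This blow-up commutes with analytic isomorphisms and with products with a disc. Applied to $\cM$, it gives a $\CC^*$-equivariant resolution $F\colon\widetilde\cM\to\cM$. The map $\lambda\circ F$ is smooth, and its fibres over $0$ and $1$ are $\tMD$ and $\tMB$.

Call a function or a real vector field on $\cM$ smooth if it extends smoothly in local embeddings. Call a smooth vector field $v$ \emph{admissible} if $v(\lambda)=1$ and $v$ lifts to a smooth vector field $\widetilde v$ on $\widetilde\cM$. Admissible fields exist in product charts, can be glued by partitions of unity, and are preserved by $v\mapsto t^{-1}m_{t*}v$ for $t>0$.

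The group $\RR_{>0}$ acts properly and cocompactly on $\cM\setminus N$. So there is a smooth proper function $\mu\colon\cM\setminus N\to\RR_{>0}$ with $\mu\circ m_t=t\mu$ for $t>0$. A partition of unity invariant under $m_2$ gives an admissible field $w$ on $\cM\setminus N$ with $m_{2*}w=2w$. The function $w(\mu)$ is invariant under $m_2$, hence bounded.

Choose a compact neighbourhood $V$ of $N$, and an admissible field $v$ on $\cM$ equal to $w$ outside $V$. Choose $\epsilon>0$ with $\mu\geq\epsilon$ on $\partial V$. If $x\notin V$, the path $m_t(x)$ crosses $\partial V$ for some $t\leq 1$, so $\mu(x)\geq\epsilon$. A maximal integral curve of $\widetilde v$ with finite lifetime would eventually leave every compact set. Its image would then stay outside $V$, where $\mu\geq\epsilon$ and $v(\mu)$ is bounded. It would thus remain in a compact set $\mu^{-1}([\epsilon,C])$, a contradiction since $F$ is proper. So $\widetilde v$ is complete.

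By uniqueness of integral curves in a local embedding, the flow of $\widetilde v$ maps fibres of $F$ to fibres of $F$. It therefore covers a family of homeomorphisms $\varphi_t\colon\cM_0\to\cM_t$. At time 1 we obtain a diffeomorphism $\widetilde\Psi\colon\tMD\to\tMB$ which covers $\varphi_1$. Finally, $\tau_1\tau_t^{-1}\varphi_t$ is an isotopy from $\Psi$ to $\varphi_1$.
\end{proof}

\end{document}
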